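\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\D}{{\mathbb{D}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Monotonicity and convergence for the Lempert function]
{Short proofs of monotonicity and convergence for the Lempert function
with multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thomas and Trao extended the Lempert function to poles which carry local
indicators. They proved that the extension is monotone with respect to
elementary indicators, and that in a bounded convex domain it is the limit of
ordinary Lempert functions whose poles collide in pairs. We give short proofs
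of both theorems. The first follows from Cramer's rule, the second from the
continuity of Hermite interpolation and one quadratic equation. The
convergence proof works in every bounded taut domain. An example shows that
the result fails in some bounded pseudoconvex domains.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $\Omega$ be a bounded domain in $\C^n$, and let $Hol(\D,\Omega)$ be the
set of holomorphic maps from the unit disk $\D$ into $\Omega$. For a finite
set $S=\{a_1,\dots,a_N\}\subset\Omega$, Coman's multipole version
\cite{Coman} of the Lempert function \cite{Lempert} is
$$
\ell_S(z):=\inf\Big\{\sum_{j=1}^N\log|\alpha_j| :
\varphi\in Hol(\D,\Omega),\ \varphi(0)=z,\ \varphi(\alpha_j)=a_j
\mbox{ for all } j\Big\}.
$$
It is an upper bound for the pluricomplex Green function with the same poles,
and the two functions need not agree \cite{CW}, \cite{TT03}.

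When two poles merge, the limit should have a double pole which remembers the
direction of the collision. The local indicators of Lelong and Rashkovskii
\cite{LR} describe singularities of this kind. After a first attempt in
\cite{TT03}, Thomas and Trao \cite{TT} defined a Lempert function $\cL_S$ for
poles equipped with indicators, and proved two main theorems about it: $\cL_S$
is monotone with respect to elementary indicators, and it is the limit of the
functions $\ell$ under collisions of pairs. Collisions of three poles are
studied in \cite{Th}, and the parallel questions for Green functions in
\cite{MRST}.

We know of no proofs of these two theorems other than the original ones, and
our aim is to give simpler ones. For monotonicity, we show that an inequality
$\Psi\le\Psi'+O(1)$ between elementary indicators is reversed when each is
divided by its Monge-Amp\`ere mass. For convergence, we observe that all the
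ways in which a disk can meet a double pole twice are described by a single
equation $xy=0$. Separating the two poles amounts to replacing it by $xy=t$,
with $t$ small.

Section \ref{definition} recalls the definitions and the known facts that we
need. The theorems are stated in Section \ref{main} and proved in Sections
\ref{pfmono} and \ref{pfconv}. Section \ref{compprev} says which ideas come
from earlier work, and discusses the hypothesis on the domain.

\section{Definitions}
\label{definition}

The three definitions below are those of \cite{TT}.

\begin{defn}
An \emph{elementary local indicator} is a function
$$
\Psi=\max_{1\le k\le n} m_k\log|f_k|,
$$
where $f_1,\dots,f_n$ is a basis of linear forms on $\C^n$ and the weights
$m_k$ are nonnegative real numbers.
\end{defn}

The mass of $(dd^c\Psi)^n$ at the origin is denoted by $\tau_\Psi$. By
\cite[Section 3]{LR},
\begin{equation}
\label{mass}
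\tau_\Psi=m_1\cdots m_n .
\end{equation}
We also allow indicators which differ by a bounded term from an elementary one
with positive weights. Such a term changes neither the mass \cite{Dem} nor the
following quantity.

\begin{defn}
Let $\varphi\in Hol(\D,\Omega)$ and $\varphi(\alpha)=a$. The
\emph{multiplicity} of $\varphi$ at $\alpha$ is
$$
m_{\varphi,a,\Psi}(\alpha):=\min\Big(\tau_\Psi,\
\liminf_{\zeta\to0}\frac{\Psi(\varphi(\alpha+\zeta)-a)}{\log|\zeta|}\Big)
\in[0,\tau_\Psi].
$$
\end{defn}

\begin{defn}
A \emph{system} $S=\{(a_j,\Psi_j),1\le j\le N\}$ consists of distinct points
$a_j\in\Omega$ and indicators $\Psi_j$, with masses $\tau_j$. A pair
$(\varphi,(A_j))$ is \emph{admissible for $S,z$} if
$\varphi\in Hol(\D,\Omega)$, $\varphi(0)=z$, and the possibly empty sets
$A_j\subset\varphi^{-1}(a_j)$ satisfy
$$
\sum_{\alpha\in A_j}m_{\varphi,a_j,\Psi_j}(\alpha)\le\tau_j,
\qquad 1\le j\le N.
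$$
The \emph{generalized Lempert function} $\cL_S(z)$ is the infimum, over all
admissible pairs, of
$$
\cS(\varphi,(A_j)):=\sum_{j=1}^N\sum_{\alpha\in A_j}
m_{\varphi,a_j,\Psi_j}(\alpha)\log|\alpha| \qquad (0\cdot\infty:=0).
$$
\end{defn}

We call the elements of the sets $A_j$ \emph{marked points}. Two kinds of
poles occur in the convergence theorem.

{\bf Simple poles.} Here $\Psi(w)=\log\|w\|$ and $\tau_\Psi=1$. Every preimage
of the pole has multiplicity $1$, so at most one is marked. A finite set $S$
is regarded as a system of simple poles. Nikolov and Pflug
\cite[Theorem 1]{NP} proved that, in any domain, $\ell_S\le\ell_{S'}$ whenever
$\emptyset\ne S'\subset S$. Hence
\begin{equation}
\label{simple}
\cL_S=\ell_S\quad\mbox{for a finite set } S .
\end{equation}
As in \cite{TT}, this serves only to identify the two functions. All our
arguments concern $\cL$.

{\bf Double poles.} Given a unit vector $v$, let $\pi$ be the orthogonal
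projection onto $v^\perp$, let $w\cdot\bar v$ be the Hermitian product, and set
$$
\Psi_v(w):=\max(\log\|\pi(w)\|,\ 2\log|w\cdot\bar v|).
$$
The weights are $1,\dots,1,2$, so the mass is $2$. If $\varphi(\alpha)=a$, the
multiplicity is the smaller of $2$ and the order of vanishing of
$\pi(\varphi-a)$ at $\alpha$. Thus
\begin{equation}
\label{double}
m_{\varphi,a,\Psi_v}(\alpha)=
\begin{cases}
2&\mbox{if }\varphi'(\alpha)\in\C v,\\
1&\mbox{otherwise.}
\end{cases}
\end{equation}

Finally, the bounded domain $\Omega$ is \emph{taut} if every locally uniform
limit $\varphi$ of elements of $Hol(\D,\Omega)$ which takes one value in
$\Omega$ takes all its values there. Bounded convex domains are taut. Indeed,
if $\varphi$ takes a value $b\in\partial\Omega$, choose a real affine function
$u$ with $u<0$ on $\Omega$ and $u(b)=0$. The maximum principle gives
$u\circ\varphi\equiv0$, so $\varphi(\D)$ misses $\Omega$.

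\section{Main Results}
\label{main}

The first statement is \cite[Theorem 3.2]{TT}.

\begin{theorem}
\label{monotone}
Let $S=\{(a_j,\Psi_j)\}$ and $S'=\{(a_j,\Psi'_j)\}$ be systems in a bounded
domain $\Omega$, with the same points $a_1,\dots,a_N$ and with elementary
local indicators. If $\Psi_j\le\Psi'_j+O(1)$ near $0$ for every $j$, then
$\cL_S\le\cL_{S'}$ on $\Omega$.
\end{theorem}

The second is \cite[Theorem 3.3]{TT}, with convexity weakened to tautness.

\begin{theorem}
\label{conv}
Let $\Omega\subset\C^n$ be a bounded taut domain, for instance a bounded
convex domain. Let $0\le M\le N$, and let $a_1,\dots,a_N\in\Omega$ be distinct.
For small $\eps\in\C\setminus\{0\}$, let
$$
S(\eps)=\{a_j(\eps),\ j\le M;\ \ a'_j(\eps),a''_j(\eps),\ M<j\le N\}
$$
consist of distinct simple poles in $\Omega$. Assume that, as $\eps\to0$, the
poles with index $j$ tend to $a_j$, and that for $j>M$
$$
[a''_j(\eps)-a'_j(\eps)]\to[v_j]\ \mbox{ in }\mathbb P^{n-1},
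\qquad \|v_j\|=1 .
$$
Let $S=\{(a_j,\Psi_j)\}$, where $\Psi_j=\log\|\cdot\|$ for $j\le M$ and
$\Psi_j=\Psi_{v_j}$ for $j>M$. Then, for every $z\in\Omega$,
$$
\lim_{\eps\to0}\ell_{S(\eps)}(z)=\lim_{\eps\to0}\cL_{S(\eps)}(z)=\cL_S(z).
$$
\end{theorem}

\section{Proof of Theorem \ref{monotone}}
\label{pfmono}

\begin{lemma}
\label{reverse}
Let $\Psi,\Psi'$ be elementary local indicators with masses $\tau$ and
$\tau'>0$. If $\Psi\le\Psi'+O(1)$ near $0$, then $c:=\tau/\tau'\ge1$ and
$c\Psi'\le\Psi+O(1)$ near $0$.
\end{lemma}

\begin{proof}
Write $\Psi=\max_k m_k\log|f_k|$ and $\Psi'=\max_l m'_l\log|g_l|$, and let
$$
f_k=\sum_l p_{kl}\,g_l,\qquad g_l=\sum_k q_{lk}\,f_k .
$$
All the $m'_l$ are positive by \eqref{mass}. Suppose that $p_{kl}\ne0$. On the
line where $g_i=0$ for all $i\ne l$, the hypothesis gives
$m_k\log|p_{kl}g_l|\le m'_l\log|g_l|+O(1)$. Letting $g_l\to0$, we get
$m_k\ge m'_l$.

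A nonzero minor of $(p_{kl})$ has a nonzero term in its expansion over
permutations. Therefore the product of the $m_k$ over its rows is at least the
product of the $m'_l$ over its columns. For the full determinant, this says
that $\tau\ge\tau'$. If $q_{lk}\ne0$, then by Cramer's rule the minor which
omits row $k$ and column $l$ is nonzero, so $\tau/m_k\ge\tau'/m'_l$, that is,
$c\,m'_l\ge m_k$. Near $0$ we have $\log|f_k|\le0$ for all $k$, hence
$$
c\,m'_l\log|g_l|\le\max_{k:\,q_{lk}\ne0}c\,m'_l\log|f_k|+O(1)\le\Psi+O(1).
$$
Take the maximum over $l$.
\end{proof}

Now let $(\varphi,(A_j))$ be admissible for $S',z$. If $\tau'_j=0$, the points
of $A_j$ contribute nothing to the sum, and we replace $A_j$ by $\emptyset$.
For the other $j$, the lemma gives $c_j:=\tau_j/\tau'_j\ge1$ and
$$
c_j\Psi'_j-O(1)\le\Psi_j\le\Psi'_j+O(1).
$$
Compose with $\varphi(\alpha+\zeta)-a_j$ and divide by $\log|\zeta|<0$. Since
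also $\tau'_j\le\tau_j=c_j\tau'_j$, we obtain
$$
m_{\varphi,a_j,\Psi'_j}(\alpha)\le m_{\varphi,a_j,\Psi_j}(\alpha)
\le c_j\,m_{\varphi,a_j,\Psi'_j}(\alpha),\qquad\alpha\in A_j .
$$
By the second inequality the pair is admissible for $S,z$. By the first, its
sum for $S$ is at most its sum for $S'$. Hence $\cL_S(z)\le\cL_{S'}(z)$. \qed

\section{Proof of Theorem \ref{conv}}
\label{pfconv}

For $j>M$ put $a_j(\eps):=a'_j(\eps)$. By the hypotheses, we can write
$$
a''_j(\eps)=a_j(\eps)+t_j(\eps)\,v_j(\eps),\qquad
t_j(\eps)\to0\mbox{ in }\C,\quad v_j(\eps)\to v_j .
$$
If $z=a_j$, the constant disk gives $\cL_S(z)=-\infty$. Affine disks in a ball
$B(z,R)\subset\Omega$ give
$\cL_{S(\eps)}(z)\le\log(\|a_j(\eps)-z\|/R)\to-\infty$. So we assume from now
on that $z,a_1,\dots,a_N$ are distinct.

Call a disk $\varphi$ \emph{closed} if it is holomorphic near $\overline\D$
and $\varphi(\overline\D)\subset\Omega$. Any $\varphi\in Hol(\D,\Omega)$ with
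finitely many marked points $\alpha$ can be \emph{dilated} to the closed disk
$\zeta\mapsto\varphi(r\zeta)$, with marked points $\alpha/r$, where $r<1$ is
close to $1$. This preserves multiplicities and changes each $\log|\alpha|$ by
$|\log r|$, which is as small as we wish.

We use the divided difference
$$
\varphi[\alpha,\beta]:=\int_0^1\varphi'(\alpha+u(\beta-\alpha))\,du .
$$
It is jointly continuous in $\alpha$, $\beta$ and $\varphi$ (for locally
uniform convergence), and
$$
\varphi(\beta)=\varphi(\alpha)+(\beta-\alpha)\,\varphi[\alpha,\beta],
\qquad \varphi[\alpha,\alpha]=\varphi'(\alpha).
$$

\begin{lemma}
\label{interp}
Let $\varphi$ be a closed disk, and let $\{\alpha_i,\beta_i\}$, $1\le i\le p$,
be pairwise disjoint subsets of $\D$, where $\alpha_i=\beta_i$ is allowed. If
each $(\gamma_i,x_i,y_i)\in\D\times\C^n\times\C^n$ is close enough to
$(\beta_i,\varphi(\alpha_i),\varphi[\alpha_i,\beta_i])$, then there is
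$\psi\in Hol(\D,\Omega)$ with
$$
\psi(\alpha_i)=x_i,\qquad\psi[\alpha_i,\gamma_i]=y_i,\qquad 1\le i\le p .
$$
\end{lemma}

\begin{proof}
Set $T_\gamma f:=(f(\alpha_i),f[\alpha_i,\gamma_i])_{i}\in\C^{2pn}$. Let
$\mathcal P$ be the space of $\C^n$-valued polynomials of degree less than
$2p$. An element of $\mathcal P$ killed by $T_\beta$ has $2p$ zeros, counted
with multiplicity, so it is $0$. Thus $T_\beta:\mathcal P\to\C^{2pn}$ is
invertible. By continuity so is $T_\gamma$ for $\gamma$ near $\beta$, with
uniformly bounded inverse. The solution $Q\in\mathcal P$ of
$T_\gamma Q=(x_i,y_i)_i-T_\gamma\varphi$ therefore tends to $0$ as the data
tend to those of $\varphi$. Since $\varphi(\overline\D)$ is compact in
$\Omega$, we may take $\psi:=\varphi+Q$.
\end{proof}

To prescribe only the value at a point $\alpha$, we use the pair
$\{\alpha,\alpha\}$ and leave the derivative unchanged.

\medskip
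{\bf Step 1: $\limsup_{\eps\to0}\cL_{S(\eps)}(z)\le\cL_S(z)$.}

Let $(\varphi,(A_j))$ be admissible for $S,z$. By dilation, it is enough to
consider closed disks. List the points of $A_j$, each repeated according to
its multiplicity. The list is empty, or has one entry $\alpha_j$, or has two
entries $\alpha_j,\beta_j$. Let $J$ be the set of indices whose list is not
empty, and $K\subset J$ the set of those with two entries. For $j\in K$ there
is $\lambda_j\in\C$ such that
\begin{equation}
\label{cross}
\varphi[\alpha_j,\beta_j]=\lambda_jv_j,\qquad(\beta_j-\alpha_j)\,\lambda_j=0 .
\end{equation}
Indeed, take $\lambda_j=0$ if $\alpha_j\ne\beta_j$, and use \eqref{double} if
$\alpha_j=\beta_j$. Consider the quadratic equation in $s$
\begin{equation}
\label{quad}
(\beta_j-\alpha_j+s)(\lambda_j+s)=t_j(\eps).
\end{equation}
By \eqref{cross} the product of its roots is $-t_j(\eps)$, so it has a root
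$s_j=s_j(\eps)$ with $|s_j|\le|t_j(\eps)|^{1/2}$, which tends to $0$.

For small $\eps$, Lemma \ref{interp} provides $\psi\in Hol(\D,\Omega)$ with
$\psi(0)=z$ and
$$
\psi(\alpha_j)=a_j(\eps)\ \ (j\in J),\qquad
\psi[\alpha_j,\beta_j+s_j]=(\lambda_j+s_j)\,v_j(\eps)\ \ (j\in K).
$$
For $j\in K$, equation \eqref{quad} gives
$\psi(\beta_j+s_j)=a_j(\eps)+t_j(\eps)v_j(\eps)=a''_j(\eps)$. Therefore
$$
\cL_{S(\eps)}(z)\le\sum_{j\in J}\log|\alpha_j|+\sum_{j\in K}\log|\beta_j+s_j| ,
$$
and the right hand side tends to $\cS(\varphi,(A_j))$. Take the infimum over
the pairs.

\medskip
{\bf Step 2: $\cL_S(z)\le\Lambda:=\liminf_{\eps\to0}\cL_{S(\eps)}(z)$.}

Choose $\eps_\nu\to0$ and admissible pairs for $S(\eps_\nu),z$, with disks
$\varphi_\nu$, whose sums tend to $\Lambda$. Each pole has at most one marked
preimage. After extracting a subsequence, the poles which have one carry the
same labels for all $\nu$, each of the resulting sequences of marked points
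converges in $\overline\D$, and $\varphi_\nu\to\varphi$ locally uniformly.
Since $\varphi(0)=z$, tautness gives $\varphi\in Hol(\D,\Omega)$.

For $\alpha\in\D$, let $k(\alpha)$ be the number of these sequences which tend
to $\alpha$. If one of them lies over a pole with index $j$, then
$\varphi(\alpha)=a_j$; in particular $\alpha\ne0$, and $\alpha$ determines
$j$. Put $A_j:=\{\alpha\in\varphi^{-1}(a_j):k(\alpha)>0\}$. The sequences
which tend to the unit circle contribute $0$ to the limit of the sums, so
\begin{equation}
\label{limsum}
\sum_{\alpha\in A_j}k(\alpha)\le\tau_j,\qquad
\Lambda=\sum_{j=1}^N\sum_{\alpha\in A_j}k(\alpha)\log|\alpha| .
\end{equation}
If $\alpha\in A_j$ and $k(\alpha)=2$, then $\alpha$ is the common limit of
preimages $\alpha_\nu$ of $a'_j(\eps_\nu)$ and $\beta_\nu$ of
$a''_j(\eps_\nu)$. The vector $\varphi_\nu[\alpha_\nu,\beta_\nu]$ lies in
$\C v_j(\eps_\nu)$ and tends to $\varphi'(\alpha)$. Hence
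$\varphi'(\alpha)\in\C v_j$.

Suppose that $n\ge2$. Dilate $\varphi$, keeping the same notation. This
changes the sum in \eqref{limsum} by at most $2N|\log r|$. The lines $\C v_j$
have empty interior, so Lemma \ref{interp} provides $\psi\in Hol(\D,\Omega)$
which agrees with $\varphi$ at $0$ and on every $A_j$, and such that, for
$j>M$ and $\alpha\in A_j$,
$$
\psi'(\alpha)=\varphi'(\alpha)\ \mbox{ if }k(\alpha)=2,\qquad
\psi'(\alpha)\notin\C v_j\ \mbox{ if }k(\alpha)=1 .
$$
By \eqref{double}, the multiplicity of $\psi$ at each marked point $\alpha$ is
exactly $k(\alpha)$. So $(\psi,(A_j))$ is admissible for $S,z$, and
$\cL_S(z)\le\Lambda+2N|\log r|$. Let $r\to1$.

If $n=1$, every preimage of $a_j$ has multiplicity $\tau_j$. Keep in each
nonempty $A_j$ just one point of least modulus. The resulting pair is
admissible, and by \eqref{limsum} its sum is at most $\Lambda$.

\medskip
The two steps and \eqref{simple} prove the theorem. \qed

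\section{Comparison with previous results}
\label{compprev}

Statements of \cite{TT} are numbered here as in its arXiv version.

Two ingredients of Lemma \ref{reverse} come from \cite[Lemmas 5.4 and
5.6]{TT}: restricting to a line to compare weights, and matching weights
through a nonzero determinant. The conclusion of the lemma is a form of
\cite[Lemma 5.2]{TT} which involves no disk. Working with the inverse matrix
removes the reduction to orthonormal bases, which occupies
\cite[Section 4]{TT}. It also removes the appeal to the Bedford--Taylor
comparison theorem for the inequality $\tau\ge\tau'$, the valuations of disks,
and the separate treatment of truncated multiplicities.

Dilating a disk and then adding a small polynomial is the classical way to
prove that the Lempert function is upper semicontinuous
\cite[Chapter 3]{JP}. The extraction of a limit disk in Step 2 goes back to
Wikstr\"om \cite{Wik}, and is used for taut domains in \cite[Section 3]{TT03}.
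Perturbing that disk to lower its multiplicities is an idea of
\cite[Section 6]{TT}.

The main change is in Step 1. In \cite{TT} the disk is first perturbed to make
its derivative nonzero at the points of multiplicity two. A Lagrange
polynomial with colliding nodes is then estimated, and the size of the first
perturbation is balanced against the rate of collision. Here equation
\eqref{quad} moves the node and the divided difference together, in the same
way for all configurations, and only continuity is needed. Moreover, since we
dilate before perturbing, our disks never leave $\Omega$. This disposes of the
enlarged domains $(1+\delta)\Omega$ and of \cite[Lemma 6.1]{TT}, for which
convexity was required.

Thomas and Trao conjectured, after \cite[Theorem 3.3]{TT}, that convexity is
not essential. Theorem \ref{conv} confirms this for taut domains, and Step 1
holds in every bounded domain. Some hypothesis is needed for Step 2, however,
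because the one-pole Lempert function can be discontinuous. This is well known
\cite[Chapter 3]{JP}; we include an example of the standard kind.

\begin{prop}
The conclusion of Theorem \ref{conv} fails in some bounded pseudoconvex domain
of $\C^2$, already for $M=N=1$.
\end{prop}

\begin{proof}
Let
$$
h(w):=\|w\|+\prod_{k\ge1}|w_2-w_1/k|^{2^{-k}},\qquad\Omega:=\{h<1\}.
$$
The function $h$ is plurisubharmonic and $h(\lambda w)=|\lambda|h(w)$, so
$\Omega$ is a bounded balanced pseudoconvex domain. If
$\varphi\in Hol(\D,\Omega)$ and $\varphi(0)=0$, the maximum principle applied
to $h(\varphi(\zeta)/\zeta)$ gives $h(\varphi(\zeta))\le|\zeta|$. Together
with the disks $\zeta\mapsto\zeta a/h(a)$, this shows that
$\ell_{\{a\}}(0)=\log h(a)$ for $a\in\Omega\setminus\{0\}$.

Take $a(\eps):=(1/2,\eps/2)$, and put $\kappa:=\prod_k k^{-2^{-k}}\in(0,1)$.
Then $h(a(0))=(1+\kappa)/2<1$, so $a(\eps)\in\Omega$ for small $\eps$. But
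$h(a(1/k))=\|a(1/k)\|\to1/2$, so $\ell_{\{a(\eps)\}}(0)$ does not tend to
$\ell_{\{a(0)\}}(0)$.
\end{proof}

\end{document}
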